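\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{A short proof of the regularization theorem for matrices of bilinear and sesquilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a singular square matrix over a field or skew field with involution. Horn and Sergeichuk proved that their regularization algorithm determines a decomposition
\[
S^{\ast}AS=K\oplus J_{n_1}\oplus\dots\oplus J_{n_p},
\]
in which $S$ and $K$ are nonsingular, $K$ is unique up to *congruence, and the nilpotent Jordan blocks $J_{n_j}$ are unique up to order. We derive this theorem from one lemma, which says that a single stage of the algorithm produces a complete set of *congruence invariants. Existence, uniqueness, and the validity of the algorithm then follow together by running the algorithm on the proposed direct sum. The proof uses only Gaussian elimination and works in every characteristic.
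\end{abstract}

\section{Introduction}

Let $\F$ be a field or skew field, and let $a\mapsto\widetilde a$ be an involution on $\F$: an additive map that reverses products and is its own inverse. The identity map of a field is allowed. For $A=[a_{ij}]$ put $A^{\ast}=[\widetilde a_{ji}]$. Square matrices $A$ and $A'$ are \emph{*congruent} if $A'=S^{\ast}AS$ with $S$ nonsingular, that is, if they represent the form $x^{\ast}Ay$ in two bases. We write $J_n$ for the $n$-by-$n$ matrix with ones on the superdiagonal and zeros elsewhere, and $J_n^{[k]}$ for the direct sum of $k$ copies of $J_n$.

A \emph{regularizing decomposition} of $A$ is a matrix
\begin{equation}\label{decomp}
K\oplus J_{n_1}\oplus\dots\oplus J_{n_p},\qquad K\text{ nonsingular},\quad n_j\ge1,
\end{equation}
that is *congruent to $A$. In Section \ref{s:alg} we recall the algorithm of Horn and Sergeichuk \cite{HS} and state their main theorem, which reads off (\ref{decomp}) from the output. In Section \ref{s:inv} we show that two matrices are *congruent if and only if their outputs agree. In Section \ref{s:dec} we find the output for (\ref{decomp}) by inspection, and the theorem follows. Section \ref{s:forms} recovers the sparse and unitarily reduced forms of \cite{HS}, which our proof of the main theorem does not need.

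The reduction to the nonsingular case is due to Gabriel \cite{Gab} for bilinear forms; see \cite{RS,Ser} for its extensions. \DJ okovi\'c, Szechtman, and Zhao \cite[Proposition 3.1]{DSZ} gave a simple recursive proof of existence for bilinear forms over a field. \DJ okovi\'c and Szechtman \cite{DS} gave a separate elementary proof of uniqueness, valid for sesquilinear forms. (For these two papers we rely on the accounts in \cite{HS,Sz}.) Here existence and uniqueness are the two directions of one lemma, which holds for every $\F$ and every involution and also validates the algorithm.

The proof in \cite{HS} carries $A$ all the way to a sparse matrix, restoring at each stage the zero and identity blocks that earlier stages had produced. It then finds the Jordan form of the nilpotent part from the ranks of its powers, and uses directed graphs to show that a permutation achieves this form. Our lemma compares two matrices after a single stage and never decomposes the smaller matrix that the stage leaves. We therefore need no restoration of blocks, no ranks of powers, no Jordan canonical form theorem, and no graphs.

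The ingredients have precedents. The ``only if'' half of Lemma \ref{l:stage} is \cite[Lemma 3]{HS}; we reprove it with two subspaces that are used in \cite{DS} and \cite[Section 3]{FRS}. The two transformations in the ``if'' half are block versions of operations in \cite[Lemmas 4 and 5]{HS}, and a remark after those lemmas notes that the block $B$ in (\ref{stage}) below is arbitrary apart from a rank condition. The closest strategy is that of Futorny and Sergeichuk \cite[Section 3]{FS}, whose reductions both preserve and reflect *congruence. They work in a larger class of partitioned matrices, with two alternating reductions and an arbitrary number of strips. Our contribution is a direct proof of such an equivalence for square matrices, and the deduction of the whole theorem from it. None of the cited results is used in our proofs.

Columns are multiplied by scalars on the right, and rows on the left. A matrix $G$ has \emph{full row rank} if its rows are linearly independent, or equivalently, if $x\mapsto Gx$ is surjective. Column operations reduce such a matrix to $[I\ 0]$. Hence
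\begin{equation}\label{fact}
\begin{gathered}
\text{if $G$ and $G'$ have the same size and full row rank,}\\
\text{then $G'=GZ$ for some nonsingular $Z$.}
\end{gathered}
\end{equation}
Blocks may have no rows or no columns. A matrix with no rows has full row rank. The zero-by-zero matrix, which we also denote by $J_0$, counts as nonsingular. The $m$-by-$m$ zero matrix is $0_m$.

\section{The regularization algorithm}\label{s:alg}

One \emph{stage} of the algorithm transforms a singular square matrix $A$ in two steps.

\begin{description}
\item[Step 1] Find a nonsingular $S$ for which $SA$ consists of linearly independent rows followed by $m_1$ zero rows. Then
\[
SAS^{\ast}=\begin{bmatrix}H_1&H_2\\0&0_{m_1}\end{bmatrix},\qquad [H_1\ H_2]\text{ of full row rank}.
\]
\item[Step 2] Find a nonsingular $R$ for which $RH_2$ consists of zero rows followed by $m_2$ linearly independent rows, and form $(R\oplus I)SAS^{\ast}(R\oplus I)^{\ast}$.
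\end{description}
The result is a matrix
\begin{equation}\label{stage}
\cA=\begin{bmatrix}A_{(1)}&B&0\\C&D&E\\0&0&0_{m_1}\end{bmatrix},\qquad
\begin{array}{l}
A_{(1)}\text{ is square, $D$ is $m_2$-by-$m_2$,}\\[2pt]
{[A_{(1)}\ B]}\text{ and $E$ have full row rank.}
\end{array}
\end{equation}
We call every matrix (\ref{stage}) a \emph{stage form} with \emph{indices} $m_1,m_2$ and \emph{core} $A_{(1)}$. It will not matter how (\ref{stage}) was found, so we accept any stage form that is *congruent to $A$ as the result of a stage.

Put $A_{(0)}=A$. As long as $A_{(k-1)}$ is singular, apply a stage to it and obtain indices $m_{2k-1},m_{2k}$ and a core $A_{(k)}$. The index $m_{2k-1}$ is the nullity of $A_{(k-1)}$, so it is positive and the cores decrease in size. After some number $\tau$ of stages we reach a nonsingular $A_{(\tau)}$. The \emph{output} of this run is
\[
(m_1,\dots,m_{2\tau};\ A_{(\tau)}).
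\]
For a nonsingular $A$ we have $\tau=0$, and the output is $A$ alone.

In (\ref{stage}), the $m_2$-by-$m_1$ block $E$ has full row rank, so $m_1\ge m_2$. Adjoining the $m_2$ columns of $B$ to $A_{(1)}$ gives full row rank, so $m_2$ is at least the nullity of $A_{(1)}$. The same holds at every stage, and therefore
\[
m_1\ge m_2\ge\dots\ge m_{2\tau}\ge0.
\]

The following statement comprises Theorems 1 and 6(b,c) of \cite{HS}.

\begin{theorem}[Horn and Sergeichuk]\label{t:main}
Let $(m_1,\dots,m_{2\tau};A_{(\tau)})$ be the output of any run of the algorithm on a singular square matrix $A$ over $\F$.

\noindent(a) (Invariance) The integers $\tau,m_1,\dots,m_{2\tau}$ and the *congruence class of $A_{(\tau)}$ depend only on the *congruence class of $A$.

\noindent(b) (Existence) $A$ is *congruent to $A_{(\tau)}\oplus M$, with
\begin{equation}\label{M}
M=J_1^{[m_1-m_2]}\oplus J_2^{[m_2-m_3]}\oplus\dots\oplus
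J_{2\tau-1}^{[m_{2\tau-1}-m_{2\tau}]}\oplus J_{2\tau}^{[m_{2\tau}]}.
\end{equation}

\noindent(c) (Uniqueness) In every regularizing decomposition (\ref{decomp}) of $A$, the matrix $K$ is *congruent to $A_{(\tau)}$, and $J_{n_1},\dots,J_{n_p}$ are the Jordan blocks of (\ref{M}) in some order.
\end{theorem}

\section{A complete set of *congruence invariants}\label{s:inv}

A stage discards the blocks $B$, $C$, $D$, and $E$. The next lemma shows that nothing is lost by doing so.

\begin{lemma}\label{l:stage}
Two stage forms are *congruent if and only if they have the same indices and *congruent cores.
\end{lemma}

\begin{proof}
\emph{Only if.} Let the stage form (\ref{stage}) be $n$-by-$n$. Consider the form $\langle x,y\rangle=x^{\ast}\cA y$ on $V=\F^n$, and put
\[
L=\{x:\langle x,V\rangle=0\},\qquad U=\{x:\langle x,L\rangle=0\}.
\]
Partition columns as $x=(x_1,x_2,x_3)$, conformally with (\ref{stage}). If $x^{\ast}\cA=0$, then $x_2^{\ast}E=0$, so $x_2=0$; then $x_1^{\ast}[A_{(1)}\ B]=0$, so $x_1=0$. Thus $L=\{(0,0,x_3)\}$. For $y\in L$ we have $\langle x,y\rangle=x_2^{\ast}Ey_3$, so $U=\{(x_1,0,x_3)\}$. For $x,y\in U$ we have $\langle x,y\rangle=x_1^{\ast}A_{(1)}y_1$.

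Consequently $m_1=\dim L$, $m_2=\dim V/U$, and $A_{(1)}$ is a matrix of the form induced on $U/L$. These descriptions do not depend on a basis of $V$.

\medskip
\emph{If.} Let $\cA$ and $\cA'$ have the same indices and *congruent $r$-by-$r$ cores, and mark the blocks of $\cA'$ with primes. A *congruence by $T\oplus I$, with $T$ nonsingular and $r$-by-$r$, turns $\cA$ into a stage form with core $T^{\ast}A_{(1)}T$. So we may assume that $A_{(1)}=A'_{(1)}$. We make the two nonzero block rows agree, one after the other.

Since $[A_{(1)}\ B]$ and $[A_{(1)}\ B']$ have full row rank, $B$ and $B'$ both induce surjections from $\F^{m_2}$ onto $\F^r/A_{(1)}\F^r$. Apply (\ref{fact}) to the matrices of these surjections. It gives a nonsingular $Y$ such that $BY$ and $B'$ induce the same map, which means that $B'=A_{(1)}X+BY$ for some $X$. Hence
\[
S_1=\begin{bmatrix}I&X&0\\0&Y&0\\0&0&I\end{bmatrix}
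\quad\text{gives}\quad
\cA_1:=S_1^{\ast}\cA S_1=\begin{bmatrix}A_{(1)}&B'&0\\C_1&D_1&E_1\\0&0&0\end{bmatrix}
\]
with $E_1=Y^{\ast}E$ and some $C_1$ and $D_1$.

Since $E_1$ has full row rank, we can solve $E_1P=C'-C_1$ and $E_1Q=D'-D_1$. By (\ref{fact}), we can also solve $E_1Z=E'$ with $Z$ nonsingular. Hence
\[
S_2=\begin{bmatrix}I&0&0\\0&I&0\\P&Q&Z\end{bmatrix}
\quad\text{gives}\quad \cA_1S_2=\cA'.
\]
The matrix $S_2^{\ast}$ differs from $I$ only in its last block column, and the last block row of $\cA'$ is zero. Therefore $S_2^{\ast}\cA_1S_2=S_2^{\ast}\cA'=\cA'$. Both $S_1$ and $S_2$ are nonsingular, so $\cA$ and $\cA'$ are *congruent.
\end{proof}

Say that two outputs \emph{agree} if their sequences of integers are equal and their final matrices are *congruent.

\begin{lemma}\label{l:output}
Run the algorithm, with any choices, on square matrices $A$ and $A'$. Then $A$ and $A'$ are *congruent if and only if the two outputs agree.
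\end{lemma}

\begin{proof}
Use induction on the size of $A$. If $A$ or $A'$ is nonsingular, each condition says that both are nonsingular and that they are *congruent. Otherwise, apply Lemma \ref{l:stage} to the first stage forms of the two runs, and the induction hypothesis to their cores.
\end{proof}

\section{The regularizing decomposition}\label{s:dec}

\begin{proof}[Proof of Theorem \ref{t:main}]
Part (a) is contained in Lemma \ref{l:output}. For the other two parts we run the algorithm on a matrix (\ref{decomp}). Each of its summands is already a stage form:
\begin{itemize}
\item $K$ has indices $0,0$ and core $K$;
\item $J_1$ has indices $1,0$ and empty core;
\item $J_n$ with $n\ge2$ has indices $1,1$ and core $J_{n-2}$; here $[A_{(1)}\ B]=[0\ I_{n-2}]$ and $E=[1]$.
\end{itemize}
A direct sum of stage forms becomes a stage form when we list all the first strips, then all the second strips, and then all the third strips. This simultaneous permutation of rows and columns is a *congruence. The indices add, and the core is the direct sum of the cores.

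Thus a stage counts the Jordan blocks of size at least $1$ and those of size at least $2$. It deletes the blocks $J_1$ and $J_2$, shortens the others by two, and keeps $K$. The run stops when no Jordan block is left, so
\begin{equation}\label{count}
\text{its $i$th integer is }\#\{j:n_j\ge i\}\text{ and its final matrix is }K.
\end{equation}

(b) For $i=1,\dots,2\tau$, the matrix (\ref{M}) has exactly $m_i$ blocks of size at least $i$. Its largest block has size $2\tau-1$ or $2\tau$, since $m_{2\tau-1}>0$. By (\ref{count}), the output for $A_{(\tau)}\oplus M$ is $(m_1,\dots,m_{2\tau};A_{(\tau)})$. Lemma \ref{l:output} shows that $A_{(\tau)}\oplus M$ is *congruent to $A$.

(c) If (\ref{decomp}) is *congruent to $A$, then their outputs agree by Lemma \ref{l:output}. Put $m_i=0$ for $i>2\tau$. By (\ref{count}), $K$ is *congruent to $A_{(\tau)}$, and exactly $m_i-m_{i+1}$ of the $n_j$ are equal to $i$.
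\end{proof}

The theorem carries over to the pencil $A+\lambda A^{\ast}$: if $S^{\ast}AS=A_{(\tau)}\oplus M$, then
\[
S^{\ast}(A+\lambda A^{\ast})S=(A_{(\tau)}+\lambda A_{(\tau)}^{\ast})\oplus(M+\lambda M^{T}).
\]

\section{The sparse and unitarily reduced forms}\label{s:forms}

We finish with the companion assertions in Theorems 2 and 6(a,d) of \cite{HS}.

\begin{theorem}\label{t:forms}
Let $A$ and its output be as in Theorem \ref{t:main}.

\noindent(a) (Sparse form) $A$ is *congruent to $A_{(\tau)}\oplus N$, with
\[
N=N(m_1,\dots,m_{2\tau})=\begin{bmatrix}
0_{m_{2\tau}}&[I_{m_{2\tau}}\ 0]&&\\
&\ddots&\ddots&\\
&&0_{m_2}&[I_{m_2}\ 0]\\
&&&0_{m_1}
\end{bmatrix}.
\]

\noindent(b) (Unitarily reduced form) Let $\F=\mathbb{C}$ with complex conjugation or the identity as involution, or let $\F=\mathbb{R}$ with the identity; over $\mathbb{R}$, ``unitary'' means real orthogonal. The algorithm can be run with every $S$ and $R$ unitary. For such a run there is a unitary $W$ with $W^{\ast}AW=T_0$, in which $T_\tau=A_{(\tau)}$ and
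\begin{equation}\label{stair}
T_{k-1}=\begin{bmatrix}T_k&X_k&0\\ \ast&\ast&B_{2k}\\0&0&0_{m_{2k-1}}\end{bmatrix},\qquad k=1,\dots,\tau.
\end{equation}
For $k<\tau$, let $B_{2k+1}$ consist of the last $m_{2k+1}$ rows of $X_k$. Then $B_i$ is $m_i$-by-$m_{i-1}$ and has full row rank for each $i=2,\dots,2\tau$.
\end{theorem}

\begin{proof}
(a) The nonzero rows of $N$ are distinct rows of an identity matrix, so they are linearly independent. Hence $A_{(\tau)}\oplus N(m_1,\dots,m_{2\tau})$ is a stage form with indices $m_1,m_2$ and core $A_{(\tau)}\oplus N(m_3,\dots,m_{2\tau})$; the last summand is empty if $\tau=1$. Repeating this observation gives the output $(m_1,\dots,m_{2\tau};A_{(\tau)})$, and Lemma \ref{l:output} applies.

(b) Given a matrix $G$, choose an orthonormal basis of the space of rows $u$ with $uG=0$, and extend it to an orthonormal basis of the space of all rows. Form a unitary matrix from these rows, placing those that annihilate $G$ last in Step 1 (where $G=A$) and first in Step 2 (where $G=H_2$). This gives the required $S$ and $R$.

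We now argue downward from $k=\tau$. Suppose that $W_k^{\ast}A_{(k)}W_k=T_k$ with $W_k$ unitary. The unitary *congruence by $W_k\oplus I$ turns the stage form of $A_{(k-1)}$ into a stage form (\ref{stair}) with the same indices. In particular, $B_{2k}$ and $[T_k\ X_k]$ have full row rank. If $k<\tau$, the last $m_{2k+1}$ rows of $T_k$ are zero, so $B_{2k+1}$ has full row rank as well.
\end{proof}

By Theorem \ref{t:main}(a), the output of a unitary run agrees with that of any other run. The blocks $B_{2\tau},\dots,B_2$ lie on the block superdiagonal of $T_0$. If we keep $A_{(\tau)}$, replace each $B_i$ by $[I\ 0]$, and replace all other blocks by zero, we obtain $A_{(\tau)}\oplus N$.

The display in Theorem 6(d) of the arXiv version of \cite{HS} has a zero in the position of $X_\tau$. It should be an unspecified block, as it is in the two-stage display in Section 2 of that paper. For example, let
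\[
A=\begin{bmatrix}1&1&0\\0&0&1\\0&0&0\end{bmatrix},
\]
for which $L=\operatorname{span}(e_3)$ and $U=\operatorname{span}(e_1,e_3)$. If $W$ is unitary and $W^{\ast}AW$ is a stage form, then the third column of $W$ spans $L$, and its first and third columns span $U$. Hence $W$ is diagonal, and the $1,2$ entry of $W^{\ast}AW$ has modulus $1$.

\end{document}
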